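# A short proof of the classification of special cyclic presentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chinyere and Williams classified the non-redundant cyclic presentations whose star graph components are generalized polygons. We give a short, self-contained proof of the whole classification. The main observation is that the shift permutes the colour classes of the components, so these classes are made of cosets. As a separate application we settle the case of SQ-universality that they left open.

## 1. The theorem

### Definitions

Let $w$ be a cyclically reduced word of length $k\ge3$ in generators $x_i$ ($i\in\mathbb Z_n$). The *cyclic presentation* $P=P_n(w)$ has as relators the $n$ shifts of $w$, obtained by adding a constant to all subscripts. It defines the group $G_n(w)$. It is *non-redundant* if no relator is freely conjugate to another relator or to the inverse of one.

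The *star graph* $\Gamma$ has vertices $x_i$ and $y_i:=x_i^{-1}$, said to have positive and negative *sign*. Each word $uv^{-1}s$ (with $u,v$ letters) that is a cyclic permutation of a relator or its inverse gives an edge joining $u$ and $v$. The words $uv^{-1}s$ and $vu^{-1}s^{-1}$ give the same edge.

A walk is *reduced* if it never immediately retraces an edge. For closed walks this is required cyclically. The small cancellation condition $T(h)$ says that $\Gamma$ has no reduced closed walk of length $l$ with $3\le l<h$.

A *generalized $m$-gon* ($m\ge 2$) is a connected bipartite graph of diameter $m$ and girth $2m$ with all degrees at least 3. The presentation is *$(m,k,\nu)$-special* if $\Gamma$ consists of $\nu$ isomorphic generalized $m$-gons. In [1] the pair $(m,k)=(2,3)$ is excluded by convention. We allow it, which only adds the value $k=3$ to part (C) below.

Each of the $k$ cyclic subwords of $w$ of length two contributes an entry to one of three lists of residues mod $n$:

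- $x_ix_{i+a}^{-1}$ contributes $a$ to $A$;
- $x_i^{-1}x_{i+b}$ contributes $b$ to $B$;
- $x_ix_{i+q}$ or $x_{i+q}^{-1}x_i^{-1}$ contributes $q$ to $Q$.

The list $\pm A$ has entries $a$ and $-a$ for each entry $a$ of $A$, and similarly for $\pm B$. *When we say that a list equals a set, we mean that it enumerates the set without repetition.*

Inverting $w$ does not change $\Gamma$, so we assume that some exponent in $w$ is positive. Then $w$ is *positive* ($A,B$ empty), *alternating* ($Q$ empty), or *mixed* (no list empty).

The presentation is *irreducible* if the entries of $A,B,Q$ generate $\mathbb Z_n$. Every cyclic presentation is a disjoint union of copies of an irreducible one, and replacing $w$ by its root does not change $\Gamma$. So, as in [1], it suffices to classify irreducible presentations in which $w$ is not a proper power.

A list of $k$ residues is a *perfect difference set* if the differences of its $k(k-1)$ ordered pairs of entries run through the non-zero residues mod $k^2-k+1$.

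### Statement

**Theorem 1** (Chinyere–Williams [1]). *Let $P=P_n(w)$ be non-redundant, with $w$ not a proper power.*

**(A)** *If $P$ satisfies $T(h)$ with $h\ge7$, then $h\le 8$, $k=3$ and $w$ is mixed. If $P$ is $(m,k,\nu)$-special, then $m\le3$; if moreover $w$ is not positive, then $m=2$ and $k$ is even.*

*Suppose now that $P$ is also irreducible.*

**(B)** *For positive $w$, $P$ is $(3,k,\nu)$-special if and only if $n=\nu(k^2-k+1)$, $Q$ is a perfect difference set, all entries of $Q$ are congruent mod $\nu$, and $\nu\mid k$.*

**(C)** *For positive $w$, $P$ is $(2,k,\nu)$-special if and only if either*

- *$\nu=1$, $n=k$, $k$ is odd and $Q=\mathbb Z_n$; or*
- *$\nu=2$, $n=2k$, $k$ is even and $Q=1+2\mathbb Z_n$.*

**(D)** *For alternating $w$, $P$ is $(2,k,\nu)$-special if and only if $\nu=2$, $n=2k$ and $\pm A=\pm B=1+2\mathbb Z_n$.*

**(E)** *For mixed $w$, $P$ is $(2,k,\nu)$-special if and only if $n=\nu k$, $4\mid k$, $\pm A=\pm B=\nu+2\nu\mathbb Z_n$, and $Q=q+2\nu\mathbb Z_n$ for some $q$ coprime to $\nu$.*

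These are the five main theorems of [1], in order. In (E), the parameter $s$ of [1] is $q-\nu$, and the condition $\mathcal Q^+\cap\mathcal Q^-=\emptyset$ there is part of "without repetition".

### Previous work and what is new

Special presentations were introduced by Howie [6] and generalized by Edjvet and Vdovina [5]. The proof of Theorem 1 in [1] has three stages:

1. It determines the components of the star graph of an arbitrary non-redundant cyclic presentation, using gcd formulae and the connectivity of circulant graphs.
2. It proves (A) by a six-part lemma on subwords, a case analysis on the length of $w$, and a parity argument that uses the orders of the smallest generalized triangle and quadrangle.
3. It proves each of (B)–(E) separately, in both directions, from the description of the components.

The sequel [2] extends the classification to redundant presentations, again by way of a structure theorem for the star graph. The recent paper [3] quotes the classification from [1]. I know of no other proof.

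The proof in Section 2 is simpler in three ways.

- **No structure theorem is needed.** A short stabiliser argument (Lemma 2) replaces it and also supplies the parity obstruction.
- **The order of the letters in $w$ plays no role in (A).** Only $|A|$ and $|Q|$ matter, and no particular polygon has to be known.
- **Parts (C), (D) and (E) become one statement:** the non-empty lists among $\pm A,\pm B,Q$ are cosets of one subgroup. It is proved once.

The proof quotes no results, but several ingredients are borrowed ideas. Lemma 2 combines the Moore count with the standard fact that blocks of a regular action are cosets. The walks in Lemma 3 are the usual commutator walks in an abelian covering graph, and such walks occur in [1, §4]. The link between difference sets and projective planes is due to Singer [11] and is also used in [1].

Section 3 contains a new result: exactly two of the groups concerned fail to be SQ-universal. In [1] this is proved with "at most two". The proof of Theorem 1 does not depend on Section 3.

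## 2. Proof of Theorem 1

The $nk$ cyclic permutations of the relators are distinct, and no two are mutually inverse. This holds because $P$ is non-redundant, $w$ is not a proper power, and no non-trivial element of a free group is conjugate to its inverse. So each entry $a$, $b$ or $q$ of the lists *labels* its own $n$ edges
$$x_i - x_{i+a},\qquad y_i - y_{i+b},\qquad x_i - y_{i+q}\qquad(i\in\mathbb Z_n),$$
and there are no other edges.

The two kinds of sign change alternate around $w$, so $|A|=|B|$. Thus $\Gamma$ is regular of degree $2|A|+|Q|=k$, and $\mathbb Z_n$ acts on it by shifts. Since $w$ is cyclically reduced, $0$ is not an entry of $A$ or $B$. If $w$ is positive, the entries of $Q$ telescope:
$$\sum_{q\in Q}q\equiv0\pmod n. \tag{1}$$

### Two lemmas

Call the two colour classes of a bipartite component its *sides*.

**Lemma 2.** *Let $P$ be $(m,k,\nu)$-special and put*
$$N=1+(k-1)+\dots+(k-1)^{m-1}.$$
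*Then every side has $N$ vertices, and $n=\nu N$. If $e\in\{1,2\}$ signs occur in a side, then $e\mid N$, and for each of these signs the corresponding subscripts form a coset of $e\nu\mathbb Z_n$.*

*Proof.* Fix an edge $uv$. There are $2N$ reduced walks of length less than $m$ that start at $u$ or $v$ and do not begin along this edge. Their endpoints are distinct, since the girth is $2m$. They exhaust the component, since the distances of any of its vertices from $u$ and $v$ are unequal and at most $m$. Hence $n=\nu N$, and by regularity each side has $N$ vertices.

The sides partition the vertices and are permuted by the shifts. So a shift that takes one vertex of a side $S$ into $S$ belongs to the stabiliser $K$ of $S$. The vertices of $S$ of a given sign therefore form a single $K$-orbit. Thus $N=e|K|$, and $K$ is the subgroup of index $e\nu$ in $\mathbb Z_n$. ∎

**Lemma 3.** *$\Gamma$ has a reduced closed walk of length $4$ if $|A|\ge2$, of length $8$ if $|A|=|Q|=1$, and of length $6$ otherwise.*

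*Proof.* Since $2|A|+|Q|\ge3$, one of the rows below applies. Choose different entries $a,a'$ of $A$, $b$ of $B$ and $p,q,r$ of $Q$, as needed. Different entries may have equal values.

| Case | Closed walk | Edge labels |
|---|---|---|
| $\lvert A\rvert\ge2$ | $x_0,\,x_a,\,x_{a+a'},\,x_{a'},\,x_0$ | $a,a',a,a'$ |
| $\lvert A\rvert=0$ | $x_0,\,y_p,\,x_{p-q},\,y_{p-q+r},\,x_{r-q},\,y_r,\,x_0$ | $p,q,r,p,q,r$ |
| $\lvert A\rvert=1,\ \lvert Q\rvert\ge2$ | $x_0,\,x_a,\,y_{a+p},\,x_{a+p-q},\,x_{p-q},\,y_p,\,x_0$ | $a,p,q,a,q,p$ |
| $\lvert A\rvert=\lvert Q\rvert=1$ | $x_0,\,x_a,\,y_{a+q},\,y_{a+b+q},\,x_{a+b},\,x_b,\,y_{b+q},\,y_q,\,x_0$ | $a,q,b,q,a,q,b,q$ |

Cyclically consecutive edges have different labels, so each walk is reduced. ∎

### Part (A)

If $T(h)$ holds with $h\ge7$, only the last row can apply. So $h\le8$, $k=3$ and $w$ is mixed.

Now let $P$ be special, so that the girth is $2m$.

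- If $w$ is positive, Lemma 3 gives $m\le3$.
- If $w$ is alternating, then $k=2|A|\ge4$, and Lemma 3 gives $m=2$.
- If $w$ is mixed, then $x_0$ has neighbours of both signs, so $N$ is even by Lemma 2. But $N$ is odd when $k$ is odd, and $N\equiv m \pmod 2$ when $k$ is even. So $k$ and $m$ are both even. As $k\ne3$, Lemma 3 gives $m\le3$, whence $m=2$. ∎

### Part (B)

Let $w$ be positive and $N=k^2-k+1$. We first show that $P$ is $(3,k,\nu)$-special if and only if

> (2) $n=\nu N$, and the $k(k-1)$ differences of entries of $Q$ enumerate $\nu\mathbb Z_n\setminus\{0\}$.

Suppose $P$ is $(3,k,\nu)$-special. All edges join opposite signs, so by Lemma 2 we have $n=\nu N$, and the side of $x_0$ is $\{x_i:i\in\nu\mathbb Z_n\}$. Since the diameter is 3 and the girth is 6, the endpoints of the reduced walks $x_0,y_p,x_{p-q}$ enumerate the other vertices of this side. This is (2).

Conversely, assume (2) and fix $q\in Q$. Then $\Gamma$ is simple, and it splits into $\nu$ isomorphic bipartite pieces with vertex sets $\{x_i,y_{i+q}:i\in j+\nu\mathbb Z_n\}$. Within a piece, two distinct vertices of equal sign have exactly one common neighbour. So each piece has diameter at most 3 and girth at least 6. It contains a cycle, as $k\ge3$. A bipartite graph with a cycle has girth at most twice its diameter, so both bounds are equalities.

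It remains to compare (2) with (B). Under either set of conditions, $n=\nu N$ and all entries of $Q$ are congruent mod $\nu$, say to $q$. Irreducibility gives $\gcd(q,\nu)=1$, and (1) gives $\nu\mid kq$. Hence $\nu\mid k$, and so $\gcd(\nu,N)=1$. Reduction mod $N$ is then an isomorphism $\nu\mathbb Z_n\to\mathbb Z_N$. It turns (2) into the statement that $Q$ is a perfect difference set. ∎

### Parts (C), (D) and (E)

Put $d=2\nu$ if $w$ is mixed, and $d=\nu$ otherwise. We claim that $P$ is $(2,k,\nu)$-special if and only if

> (3) $n=\nu k$, $d\mid n$, and each non-empty list among $\pm A,\pm B,Q$ is a coset of $d\mathbb Z_n$.

If $P$ is $(2,k,\nu)$-special, then $N=k$ and each component is $K_{k,k}$. The neighbourhoods of $x_0$ and $y_0$ are therefore sides, and Lemma 2 applied to them gives (3).

Conversely, assume (3). The lists $\pm A$ and $\pm B$ are closed under negation and omit $0$. So, if they are non-empty, $d$ is even and
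$$\pm A=\pm B=d/2+d\mathbb Z_n. \tag{4}$$
Group the vertices into classes $X_i,Y_i$ ($i\in\mathbb Z_d$) by sign and by subscript mod $d$. Then $\Gamma$ is obtained by joining completely

- $X_i$ to $X_{i+d/2}$ and $Y_i$ to $Y_{i+d/2}$, if $A$ is non-empty;
- $X_i$ to $Y_{i+q}$, if $Q=q+d\mathbb Z_n$ is non-empty.

The graph formed by the classes is a disjoint union of single edges, or of 4-cycles if both kinds of join occur. An edge and a 4-cycle are complete bipartite, so every component of $\Gamma$ is complete bipartite. By regularity each is $K_{k,k}$, and there are $n/k=\nu$ of them. This proves the claim.

The conditions in (C), (D) and (E) are instances of (3). We finish by deriving them from (3).

**(C)** Here $Q=q+\nu\mathbb Z_n$, and $\gcd(q,\nu)=1$ by irreducibility. Equation (1) reads $kq+\nu k(k-1)/2\equiv0\pmod{\nu k}$, that is,
$$2q+\nu(k-1)\equiv0\pmod{2\nu}.$$
So $\nu\mid2$. If $\nu=1$, then $k$ is odd. If $\nu=2$, then $q$ is odd and $k$ is even.

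**(D)** By (4), all entries are multiples of $\nu/2$. Irreducibility gives $\nu=2$.

**(E)** By (4), $\pm A=\pm B=\nu+2\nu\mathbb Z_n$. Counting gives $2|A|=k/2$, so $4\mid k$. Also $Q=q+2\nu\mathbb Z_n$, and irreducibility gives $\gcd(q,\nu)=1$.

This completes the proof of Theorem 1. ∎

## 3. Application: which groups are SQ-universal

A group is *SQ-universal* if every countable group embeds in one of its quotients. It is *large* if a subgroup of finite index maps onto a non-abelian free group.

**Theorem 4.** *Let $G$ be defined by a non-redundant $(m,k,\nu)$-special cyclic presentation with $(m,k)\neq(2,3)$. Then $G$ fails to be SQ-universal if and only if it is isomorphic to $G_7(x_0x_1x_3)$ or $G_4(x_0^2x_1^{-1}x_2)$.*

In [1] the second group is left unresolved, and some other cases rely on computer calculations. We use no computer, and we quote the following results.

**(F1)** Large groups are SQ-universal [9]. So is a free product of two non-trivial groups that are not both of order 2 [7, §V.10].

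**(F2)** The group of a non-redundant $(m,k,1)$-special presentation is SQ-universal if $1/m+2/k<1$. It is infinite and not SQ-universal if $m=k=3$ [5, Theorem 2 and its proof].

**(F3)** Let $D$ be the quaternion algebra over $\mathbb F_3(z)$ generated by $\mathbb F_9$ and an element $F$, with $F^2=z$ and $Fc=c^3F$ for $c\in\mathbb F_9$. Let $\Lambda\le D^\times/\mathbb F_3(z)^\times$ be generated by the eight classes $[1+cF]$, $c\in\mathbb F_9^\times$. Then $\Lambda$ is an irreducible $S$-arithmetic lattice of rank two. It acts simply transitively on the vertices of a product $X$ of two 4-regular trees, and the eight generators move a base vertex to its eight neighbours. See [10, §2], with $q=3$ and $S=\{0,\pm1,\infty\}$; the construction originates in [12].

**(F4)** Every normal subgroup of a finite-index subgroup of $\Lambda$ is finite or of finite index. This is a case of Margulis's normal subgroup theorem [8, Theorem VIII.2.6].

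In Steps 1 and 2, $P$ is irreducible and $w=x_{i_1}^{\varepsilon_1}\cdots x_{i_k}^{\varepsilon_k}$ is not a proper power. As in [1, 4], we use the shift extension
$$E=G\rtimes\mathbb Z_n=\langle x,t\mid t^n,W\rangle,\qquad W=x^{\varepsilon_1}t^{i_2-i_1}\cdots x^{\varepsilon_k}t^{i_1-i_k}.$$
It is large if and only if $G$ is. The exponents of $t$ in $W$ sum to $0$ mod $n$. The change of generator $x\mapsto xt^f$ adds $f$ to each entry of $Q$, as read from $W$, and leaves $A$ and $B$ unchanged.

### Step 1. If $\nu>1$, then $G$ is large

Suppose $w$ is positive or mixed. By Theorem 1, the entries of $A,B$ are $0$ mod $\nu$, and those of $Q$ are congruent mod $\nu$ to some $q\in Q$. Taking $f=-q$ and imposing $t^\nu=1$ maps $E$ onto $\langle x,t\mid t^\nu,x^\sigma\rangle$, where $\sigma$ is the exponent sum of $w$. This free product is large unless $|\sigma|\in\{1,2\}$.

For positive $w$ we have $\sigma=k\ge3$. For mixed $w$, $\sigma$ is even, and summing the exponents of $t$ in the original word $W$ gives $\sigma q\equiv0\pmod{2\nu}$ by (E). So $|\sigma|=2$ would force $\nu\mid q$, contrary to (E).

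Suppose $w$ is alternating. By (D), $E$ maps onto $\langle x,t\mid t^2,(xtx^{-1}t)^{k/2}\rangle$. Take a regular hyperbolic pentagon with angles $2\pi/k$. Send $t$ to the reflection in one of its edges and $x$ to its rotation through $2\pi/5$. The image contains the reflection group of the pentagon with finite index. It is therefore virtually a hyperbolic surface group, and so it is large.

### Step 2. The cases $(3,3,1)$ and $(2,4,1)$

Negating all subscripts, or reversing $w$, does not change the isomorphism type of $G$.

In case $(3,3,1)$ we have $n=7$. The three gaps between the points of $Q$ around $\mathbb Z_7$ are distinct, so they are $1,2,4$. Together with (1), this gives $Q=\{1,2,4\}$ or $\{-1,-2,-4\}$. Hence $G\cong G_7(x_0x_1x_3)$.

In case $(2,4,1)$, Theorem 1 shows that $w$ is mixed, $n=4$, $A=\{a\}$, $B=\{b\}$ and $Q=\{q,q+2\}$, with $a,b\in\{1,-1\}$. After inverting and cyclically permuting $w$ and negating subscripts as necessary, $W$ is one of
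$$W_1=xtx^{-1}t^{-q-2}x^{-1}t^bxt^q,\qquad W_2=xtx^{-1}t^bxt^{q+2}xt^q.$$
Changing $q$ does not change the isomorphism type of $E$.

- **$W=W_1$.** The exponent sum of $t$ forces $b=1$. Taking $q=-1$ shows that $E$ is the shift extension of $G_4(x_0x_1^{-1}x_0^{-1}x_1)$. This is a direct product of two free groups of rank 2, so it is large.
- **$W=W_2$ and $b=-1$.** Taking $q=-1$ shows that $E$ is the shift extension of $G_4(x_0x_1^{-1}x_0x_1)$. Let $\alpha$ and $\beta$ be the automorphisms of the free group $\langle u,v\rangle$ that invert $u$ and $v$ respectively and fix the other generator. Then $(x_0,x_1,x_2,x_3)\mapsto(u,\alpha,v,\beta)$ defines a surjection onto the large group $\langle u,v\rangle\rtimes(\mathbb Z_2\times\mathbb Z_2)$.
- **$W=W_2$ and $b=1$.** The exponent sum of $t$ forces $q\in\{0,2\}$. So $w=x_0x_1^{-1}x_2x_0$ or $x_0x_1^{-1}x_2^2$. Both give $G_4(x_0^2x_1^{-1}x_2)$, the second after reversal and the relabelling $i\mapsto2-i$.

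### Step 3. $G=G_4(x_0^2x_1^{-1}x_2)$ is infinite and not SQ-universal

We show that $G$ is commensurable with the group $\Lambda$ of (F3). Write $\mathbb F_9=\mathbb F_3(\iota)$ with $\iota^2=-1$, and let $\zeta=1+\iota$. The powers $\zeta^0,\dots,\zeta^7$ are
$$1,\quad 1+\iota,\quad -\iota,\quad 1-\iota,\quad -1,\quad -1-\iota,\quad \iota,\quad -1+\iota.$$
Put $g_r=[1+\zeta^rF]$ for $r\in\mathbb Z_8$. From
$$(1+\zeta^rF)(1+\zeta^sF)=1+(\zeta^r+\zeta^s)F+\zeta^{r+3s}z$$
we obtain
$$g_r^{-1}=g_{r+4},\qquad g_0g_1=g_5g_2,\qquad g_7g_2=g_6g_5. \tag{5}$$

The assignments $c\mapsto c^3$ ($c\in\mathbb F_9$), $F\mapsto\zeta F$, $z\mapsto-z$ define a ring automorphism $\varphi$ of $D$ of order 4. It satisfies $\varphi(g_r)=g_{3r+1}$. Hence $\Lambda\rtimes\langle\varphi\rangle$ acts on the Cayley graph of $\Lambda$, which is the 1-skeleton of $X$. The stabiliser of the base vertex $o$ is $\langle\varphi\rangle$.

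Assign to the generators of $G$ the elements in the first row below. The second row gives their inverses.

| | $i=0$ | $i=1$ | $i=2$ | $i=3$ |
|---|---|---|---|---|
| $x_i$ | $g_0\varphi$ | $g_7\varphi^{-1}$ | $g_4\varphi$ | $g_3\varphi^{-1}$ |
| $x_i^{-1}$ | $g_1\varphi^{-1}$ | $g_2\varphi$ | $g_5\varphi^{-1}$ | $g_6\varphi$ |

The relators $x_0^2x_1^{-1}x_2$ and $x_1^2x_2^{-1}x_3$ go to $g_0g_1g_6g_1$ and $g_7g_2g_1g_2$, which are trivial by (5). The images of the other two relators are the conjugates of these by $\varphi^2$. So we have a homomorphism $\rho:G\to\Lambda\rtimes\langle\varphi\rangle$.

All eight $g_r$ occur in the table. Thus $\gamma\mapsto\rho(\gamma)o$ defines a map from the Cayley graph of $G$ to $X$ that is bijective on the edges at each vertex. Each relator goes to a 4-cycle, which bounds a unique square, so the map extends to the Cayley complex.

The vertex links of the Cayley complex are copies of the star graph, which is $K_{4,4}$ by (E). On each link we therefore have a graph map $K_{4,4}\to K_{4,4}$ that is bijective on vertices, and hence an isomorphism. So the Cayley complex covers $X$. As $X$ is simply connected, this covering is an isomorphism.

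It follows that $\rho$ is injective and that $\rho(G)$ is simply transitive on vertices, so it has index 4 in $\Lambda\rtimes\langle\varphi\rangle$. Thus $\rho(G)\cap\Lambda$ has finite index in both $\rho(G)$ and $\Lambda$. In particular $G$ is infinite.

By (F4), every normal subgroup of $G$ is finite or of finite index. So $G$ has only countably many quotients, and these have only countably many finitely generated subgroups. There are uncountably many isomorphism types of finitely generated groups, so $G$ is not SQ-universal.

### Conclusion

Suppose first that $P$ is irreducible. If $\nu>1$, then $G$ maps onto the group defined by the root of $w$, which is large by Step 1.

If $\nu=1$, then $G$ is SQ-universal by (F2) unless $(m,k)$ is $(3,3)$ or $(2,4)$. In these two cases $w$ is not a proper power, because the length of its root is the degree of $\Gamma$, which is at least 3. By Step 2, $G$ is then large or one of the two named groups. Those two are infinite and not SQ-universal, by (F2) and Step 3.

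If $P$ is reducible, then $G$ is a free product of at least two copies of one of the infinite groups just considered. It is SQ-universal by (F1). This proves Theorem 4. ∎
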